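\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Coro}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Cond}{Condition}
\newtheorem{Example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\calN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}

\title{Necessary and sufficient conditions for the asymptotic normality of kernel density estimators for linear random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\maketitle

\begin{abstract}
We show that the normalized kernel density estimator of a linear random field behaves in law as the sum of two independent terms: the normal variable that arises for independent data, and a partial sum of a smooth function of the field. The characteristic function of the innovations is assumed to decay like a power. No causality, moment condition, decay rate of the coefficients or regularity of the sampling region is needed, and the bandwidth condition is minimal. It follows that, for innovations with finite variance, absolutely summable coefficients suffice for asymptotic normality in every dimension. This answers a question of Wang and Woodroofe. With four moments we obtain a necessary and sufficient condition in terms of the covariances, which covers long-range dependence. The order four cannot be lowered.
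\end{abstract}

\section{Introduction}

Let $\{\eps_i\}_{i\in\Zd}$, $d\ge1$, be independent and identically distributed (i.i.d.) random variables, and consider the linear random field
\begin{equation}\label{eq:X}
X_i=\sum_{k\in\Zd}a_k\eps_{i-k},\qquad i\in\Zd,
\end{equation}
with marginal density $p$. If the field is observed on a finite set $\Lambda_n\subset\Zd$ of $N_n$ sites, the Parzen--Rosenblatt estimator of $p(x)$ is
\[
f_n(x)=\frac1{N_nb_n}\sum_{i\in\Lambda_n}K\Big(\frac{x-X_i}{b_n}\Big).
\]
In all that follows, $K$ is bounded and integrable with $\int K=1$, the sets $\Lambda_n$ are arbitrary, and
\begin{equation}\label{eq:bn}
b_n\to0\quad\text{and}\quad N_nb_n\to\infty .
\end{equation}
We write $|k|$ for the maximum norm of a vector $k$. For independent data, the \emph{minimal} condition~\eqref{eq:bn} gives, by Parzen~\cite{Parzen},
\begin{equation}\label{eq:AN}
T_n:=(N_nb_n)^{1/2}\big(f_n(x)-\E f_n(x)\big)\Rightarrow\calN(0,\sigma_x^2),\qquad \sigma_x^2=p(x)\int K^2 .
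\end{equation}
Our aim is to decide when~\eqref{eq:AN} holds for the field~\eqref{eq:X}.

In dimension one, Wu and Mielniczuk~\cite{WM} proved~\eqref{eq:AN} under~\eqref{eq:bn} for one-sided linear processes with $\sum|a_k|<\infty$, when the innovations have finite variance and a Lipschitz density. They also described how the limit depends on the bandwidth under long-range dependence. See Cs\"org\H{o} and Mielniczuk~\cite{CM} for functions of Gaussian sequences, and Honda~\cite{Honda} for innovations with infinite variance.

Less is known for fields. Tran~\cite{Tran} and El Machkouri~\cite{EM11} worked under mixing conditions. For linear fields, Hallin et al.~\cite{HLT} required $a_k=O(|k|^{-q})$ with $q>\max(d+3,2d+1/2)$ and restricted the bandwidth. El Machkouri~\cite{EM14} allowed arbitrary regions and all bandwidths~\eqref{eq:bn}, provided that $\sum|k|^{5d/2}|a_k|<\infty$. Wang and Woodroofe~\cite{WW} considered \emph{causal} fields, for which $a_k=0$ outside the nonnegative orthant, observed on cubes. They lowered the exponent $5d/2$ to any number larger than $d$, at the price of more than two moments and a restriction on the bandwidth. They asked whether $\sum|a_k|<\infty$ is enough, and they left the long-range dependent case open. We know of no later solution of either problem.

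We treat both through one result, Theorem~\ref{thm:main}. It states that the law of $T_n$ is asymptotically the convolution of $\calN(0,\sigma_x^2)$ with the law of a normalized sum $R_n$ of uniformly smooth, bounded functions of a linear field, however strong the dependence is. Thus~\eqref{eq:AN} holds if and only if $R_n\to0$ in probability. Corollary~\ref{coro:short} then answers the first question, also for noncausal fields. Theorems~\ref{thm:cov} and~\ref{thm:pos} give the exact range of bandwidths under long-range dependence.

The idea of subtracting a smooth sum from $T_n$ is due to Wu and Mielniczuk~\cite{WM}. In their setting the difference is a martingale. For noncausal fields this structure is lost, and we use the method of moments instead. After a local centering of the summands, their product moments are bounded by sums over trees and cycles, and square summability of the coefficients is enough to control these sums. The independence from $R_n$ rests on an integration by parts in the spirit of the Malliavin calculus. Our analysis of $R_n$ itself follows the line of the expansions of Ho and Hsing~\cite{HH}; see Doukhan et al.~\cite{DLS} for fields.

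Section~\ref{sec:main} contains the statements, and Section~\ref{sec:examples} gives examples and comparisons. Section~\ref{sec:arrays} provides moment estimates for locally centered arrays. Theorem~\ref{thm:main} is proved in Section~\ref{sec:CLT}. The remaining proofs are collected in Section~\ref{sec:proofs}.

\section{Assumptions and the main results}\label{sec:main}

The following condition is in force throughout.

\begin{Cond}\label{cond}
(i) The series~\eqref{eq:X}, summed over increasing cubes, converges almost surely, and infinitely many $a_k$ are nonzero.

\noindent(ii) For some $\delta>0$ and $C<\infty$, $|\E e^{\ii t\eps_0}|\le C(1+|t|)^{-\delta}$ for all $t\in\R$.
\end{Cond}

By Fourier inversion, $p$ exists and has bounded derivatives of all orders. Likewise, if a finite set $A\subset\Zd$ carries enough nonzero coefficients, then $\sum_{k\in A}a_k\eps_{-k}$ has a bounded density $p_A$ with any prescribed number of bounded derivatives. Fix a finite $A$ for which $p_A$ exists and is bounded. Put
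\[
\wt X_i=\sum_{k\notin A}a_k\eps_{i-k},\qquad g_n(y)=\int K(s)\,p_A(x-y-b_ns)\dd s,
\]
and
\[
R_n=\Big(\frac{b_n}{N_n}\Big)^{1/2}\sum_{i\in\Lambda_n}\big(g_n(\wt X_i)-\E g_n(\wt X_i)\big).
\]
We shall see that another choice of $A$ changes $R_n$ only by $O(b_n^{1/2})$ in $L^2$.

\begin{Thm}\label{thm:main}
Under Condition~\ref{cond} and~\eqref{eq:bn}, $T_n-R_n\Rightarrow\calN(0,\sigma_x^2)$. If $p(x)>0$ and $Z$ is a standard normal variable independent of the field, then
\begin{equation}\label{eq:conv}
\lim_{n\to\infty}\ \sup_{y\in\R}\big|\PP(T_n\le y)-\PP(\sigma_xZ+R_n\le y)\big|=0 .
\end{equation}
For every $x$, $T_n$ converges in law if and only if $R_n$ does, and~\eqref{eq:AN} holds if and only if $R_n\to0$ in probability.
\end{Thm}

Let $\{\eps_i'\}$ be an independent copy of $\{\eps_i\}$, and define
\[
\alpha_k=\big(\E\min\{1,a_k^2(\eps_0-\eps_0')^2\}\big)^{1/2}.
\]
Symmetrization and the three-series theorem give $\sum\alpha_k^2<\infty$. Since $\eps_0$ is nondegenerate, $\alpha_k\ge c\min(1,|a_k|)$ for some $c>0$. Hence $\sum a_k^2<\infty$ as well.

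\begin{Coro}\label{coro:short}
The convergence~\eqref{eq:AN} holds at every $x$ if
\begin{equation}\label{eq:alpha}
\frac{b_n}{N_n}\sum_{l\in\Zd}\Big(\sum_{i\in\Lambda_n}\alpha_{i-l}\Big)^2\to0 .
\end{equation}
In particular, it holds for all regions and all bandwidths~\eqref{eq:bn} if $\E\eps_0^2<\infty$ and $\sum|a_k|<\infty$. More generally, it is enough that $\E|\eps_0|^\gamma<\infty$ and $\sum|a_k|^{\gamma/2}<\infty$ for some $\gamma\in(0,2]$.
\end{Coro}

In the next two theorems we assume $\E\eps_0=0$ and $\E\eps_0^2=1$. Write $\rho(i)=\E X_0X_i$ and
\[
V_{n,r}=\frac{b_n}{N_n}\sum_{i,j\in\Lambda_n}\rho(i-j)^r,\qquad r=1,2 .
\]

\begin{Thm}\label{thm:cov}
Suppose that $\E\eps_0^4<\infty$. Then the following are equivalent:
\begin{itemize}
\item[(a)] \eqref{eq:AN} holds at every $x$;
\item[(b)] \eqref{eq:AN} holds at some $x$ with $p'(x)p''(x)\ne0$;
\item[(c)] $V_{n,1}\to0$ and $V_{n,2}\to0$.
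\end{itemize}
\end{Thm}

For nonnegative coefficients two moments suffice, and one formula covers small, critical and large bandwidths.

\begin{Thm}\label{thm:pos}
Suppose that $a_k\ge0$ for all $k$. If $p'(x)\neq0$, then
\[
\frac{T_n}{(\sigma_x^2+p'(x)^2V_{n,1})^{1/2}}\Rightarrow\calN(0,1).
\]
Moreover, \eqref{eq:AN} holds at every $x$ if and only if $V_{n,1}\to0$.
\end{Thm}

\begin{Rem}
We comment on the two parts of Condition~\ref{cond}.
\begin{itemize}
\item[(i)] The convergence in part (i) only says that the field is well defined. Fields with finitely many nonzero coefficients are finitely dependent. They belong to the setting of~\cite{EM14}, and we leave them aside.
\item[(ii)] Part (ii) is familiar from the long-memory literature; see Giraitis et al.~\cite{GKS}. It is weaker than the assumption in~\cite{WM,WW} of finite variance and a Lipschitz density $p_\eps$. Indeed, under that assumption, splitting the integral at $|y|=|t|^{1/3}$ gives, for large $|t|$,
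\[
2|\E e^{\ii t\eps_0}|\le\int|p_\eps(y+\pi/t)-p_\eps(y)|\dd y\le C|t|^{-2/3}.
\]
Part (ii) also admits uniform, exponential and stable innovations. It excludes discrete ones, and we do not claim that it is the weakest possible smoothness assumption.
\end{itemize}
\end{Rem}

From now on we often drop the subscript $n$, and we write
\[
\lambda=(b/N)^{1/2}.
\]
We take $n$ so large that $b\le1\le Nb$. The letter $C$ denotes constants that depend neither on $n$ nor on the sites under consideration. They do not depend on the truncation level $H$ used below either, unless written $C_H$.

\section{Examples and discussions}\label{sec:examples}

In this section $\E\eps_0=0$ and $\E\eps_0^2=1$. We first identify the fields for which the minimal bandwidth condition is always enough.

\begin{Coro}\label{coro:spec}
Suppose that $\E\eps_0^4<\infty$. Then~\eqref{eq:AN} holds for all $x$ and all sequences $\Lambda_n,b_n$ satisfying~\eqref{eq:bn} if and only if the spectral density of the field is essentially bounded.
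\end{Coro}

\begin{proof}
A bounded spectral density gives $V_{n,1}=O(b_n)$ and $\sum\rho(i)^2<\infty$, so Theorem~\ref{thm:cov} applies.

For the converse, suppose that $r_n=\|\sum_{i\in\Lambda_n}X_i\|_2^2/N_n\to\infty$ for some sets $\Lambda_n$. Since $r_n\le CN_n$, the bandwidth $b_n=r_n^{-1/2}$ satisfies~\eqref{eq:bn}, while $V_{n,1}\to\infty$. This contradicts Theorem~\ref{thm:cov}. Thus $\|\sum_{i\in\Lambda}X_i\|_2^2\le C|\Lambda|$ for all finite $\Lambda$. Weights in $[0,1]$ are convex combinations of indicators of subsets. Therefore $\|\sum_{j\in\Lambda}e^{\ii j\cdot\theta}X_j\|_2^2\le16C|\Lambda|$ for all $\theta\in\R^d$. Taking cubes for $\Lambda$, we see that the Fej\'er means of the spectral density are uniformly bounded, and the claim follows.
\end{proof}

In the examples, $\Lambda_n=\{1,\dots,n\}^d$.

\begin{Example}
Let $a_k\asymp(1+|k|)^{-q}$, either on $\Zd$ or on the nonnegative orthant with $a_k=0$ elsewhere. The field exists exactly when $q>d/2$. From $V_{n,1}=\lambda^2\sum_l(\sum_{i\in\Lambda}a_{i-l})^2$ we find
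\[
V_{n,1}\asymp
\begin{cases}
b_n,&q>d,\\
b_n\log^2n,&q=d,\\
b_nn^{2(d-q)},&d/2<q<d.
\end{cases}
\]
Take $b_n=n^{-\gamma}$ with $0<\gamma<d$. By Theorem~\ref{thm:pos}, \eqref{eq:AN} holds at every $x$ if and only if $\gamma>2(d-q)$. In comparison, \cite{EM14} needs $q>7d/2$, and \cite{WW} needs causality, $q>3d/2$ and $\gamma<d(2q-d)/(2q+d)$.
\end{Example}

\begin{Example}
The condition on $V_{n,2}$ cannot be omitted. Let $d=1$, $\E\eps_0^4<\infty$ and $a_k=(-1)^kk^{-q}\ind_{\{k\ge1\}}$ with $1/2<q<3/4$. The alternating series bound gives $V_{n,1}=O(b_n)$, whereas $|\rho(j)|\asymp|j|^{1-2q}$. So~\eqref{eq:AN} holds at every $x$ if and only if $b_nn^{3-4q}\to0$.
\end{Example}

\begin{Example}
No moment of order less than four suffices in Theorem~\ref{thm:cov} or Corollary~\ref{coro:spec}. The cause is the effect of a single large innovation, which also produces the stable limits of Surgailis~\cite{Surgailis}.

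Let $d=1$, $2<\beta<4$ and $1/2<q<2/\beta$. Let $\eps_0$ have the standardized Student law with $\beta$ degrees of freedom, whose density is of order $(1+|y|)^{-\beta-1}$. Take $a_k=r_kk^{-q}\ind_{\{k\ge1\}}$, where the Rudin--Shapiro signs $r_k=\pm1$ satisfy $\sup_\theta|\sum_{k=1}^nr_ke^{\ii k\theta}|\le Cn^{1/2}$ (see~\cite{Rudin}). Summation by parts shows that the spectral density is bounded, so $V_{n,1}+V_{n,2}=O(b_n)$. Let $K$ be a symmetric unimodal density. We claim that~\eqref{eq:AN} at $x=0$ forces $b_nn^{2/(\beta q)-1}\to0$, which fails when $b_n$ decreases slowly.

Choose $l$ uniformly from the integers in $[1,n/2]$ and $\zeta$ uniformly from $[n^{1/\beta},2n^{1/\beta}]$, independently of each other and of the field. Let $R^\pm$ be $R$ with $\eps_l$ replaced by $\eps_l\pm\zeta$. The density of $\eps_0\pm\zeta$ is at most $Cn$ times that of $\eps_0$; to see this, treat $|y|\le4n^{1/\beta}$ and its complement separately. The likelihood ratio of each modified sequence is therefore an average of $\lfloor n/2\rfloor$ i.i.d.\ nonnegative variables with mean one, bounded by $Cn$. So it is bounded in $L^2$. Consequently, if $R\to0$ in probability, then $D=R^++R^--2R\to0$ in probability.

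Choose $A$ so that $p_A''$ is bounded. Then
\[
|D|\le C\lambda\sum_k\min(1,a_k^2\zeta^2)\le C\lambda n^{1/(\beta q)} .
\]
The function $P(y)=\E g(\wt X_0+y)=\int K(s)p(y+bs)\dd s$ is symmetric and unimodal, and it tends to $p$ uniformly. In the identity
\[
\E(D\mid l,\zeta)=2\lambda\sum_{1\le k\le n-l,\ k\notin A}\big(P(a_k\zeta)-P(0)\big)
\]
all terms are thus nonpositive, and at least $cn^{1/(\beta q)}$ of them are below $-p(0)/2$, for some $c>0$. Hence $D/(\lambda n^{1/(\beta q)})$ is bounded and its mean stays away from zero. If $D\to0$ in probability, then $\lambda n^{1/(\beta q)}\to0$. Theorem~\ref{thm:main} now gives the claim.
\end{Example}

\begin{Rem}
Theorem~1 of~\cite{WW} has four limit conditions. The first is $b_n^{1/2}\Delta_n\to0$, where
\[
\Delta_n=\sum_{k\in\{1,\dots,n\}^d}(k_1\cdots k_d)^{-1/2}\Big(\sum_{i:\ i_\tau\ge k_\tau-1\text{ for all }\tau}a_i^2\Big)^{1/2}.
\]
For a causal linear field, the moment inequality of~\cite{WW13} used there reads $\|\sum_{i\in\{1,\dots,n\}^d}X_i\|_2\le Cn^{d/2}\Delta_n$. Applied to the coefficients $|a_k|$, it bounds the expression in~\eqref{eq:alpha} by $Cb_n\Delta_n^2$. So the other three limit conditions, and the moment of order larger than two, can be removed from that theorem.
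\end{Rem}

\section{Moment estimates for locally centered arrays}\label{sec:arrays}

Call a tuple of sites $(i_1,\dots,i_r)$ \emph{$L$-separated} if $|i_s-i_{s'}|\ge L$ whenever $s\ne s'$. We first show that the field has smooth joint densities at separated sites.

\begin{Lem}\label{lem:smooth}
Let $m\ge1$, and let $S\subset\{k:a_k\ne0\}$ be finite with $|S|\delta>3m$. Fix an integer $\nu>|S|(m+\delta)$. For sufficiently large $L$, the following holds uniformly over $L$-separated tuples $(i_1,\dots,i_r)$ with $r\le m$. Put
\[
J=\bigcup_{s=1}^r(i_s-S),\qquad z=(\eps_l)_{l\in J},\qquad W=\Big(\sum_{l\in J}a_{i_s-l}\eps_l\Big)_{s\le r}.
\]
\begin{itemize}
\item[(i)] $W$ has a density whose derivatives of orders $0,\dots,2m$ are bounded by $C$.
\item[(ii)] If $\Gamma\in C^\nu(\R^J)$ is supported in $[-2H,2H]^J$, then the signed measure $\E[\Gamma(z);W\in\cdot\,]$ has a density whose derivatives of orders $0,\dots,2m$ are bounded by $C_H\|\Gamma\|_{C^\nu}$.
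\end{itemize}
\end{Lem}

\begin{proof}
Given $t\in\R^r$, choose $s$ with $|t_s|=|t|$. For $k\in S$, the coefficient of $\eps_{i_s-k}$ in $t\cdot W$ is $t_sa_k+\sum_{s'\ne s}t_{s'}a_{i_{s'}-i_s+k}$. The coefficients tend to zero at infinity, so this has modulus at least $|t||a_k|/2$ once $L$ is large. Condition~\ref{cond} gives, for all $w\in\R^J$,
\[
\big|\E e^{\ii(t\cdot W+w\cdot z)}\big|\le C(1+|w|)^{|S|\delta}(1+|t|)^{-|S|\delta}.
\]
Fourier inversion with $w=0$ proves (i). For (ii), write $\Gamma$ as a Fourier integral and use $|\widehat\Gamma(w)|\le C_H\|\Gamma\|_{C^\nu}(1+|w|)^{-\nu}$. This yields
\[
\big|\E[\Gamma(z)e^{\ii t\cdot W}]\big|\le C_H\|\Gamma\|_{C^\nu}(1+|t|)^{-|S|\delta},
\]
and we invert again.
\end{proof}

Let $B\subset\Zd$ be a fixed finite set. An array
\[
\eta_i=\Psi\Big((\eps_{i-k})_{k\in B},\ \sum_{k\notin B}a_k\eps_{i-k}\Big),\qquad i\in\Zd,
\]
where $\Psi$ may depend on $n$, is called \emph{$B$-centered} if, for all $e$ and $y$,
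\[
|\Psi(e,y)|\le \frac Cb,\qquad \int|\Psi(e,y')|\dd y'\le C,\qquad \E\Psi\big((\eps_{-k})_{k\in B},y\big)=0 .
\]
A $B$-centered array is also $B'$-centered for every finite $B'\supset B$. In particular, the difference of two centered arrays is centered.

\begin{Lem}\label{lem:array}
If $\{\eta_i\}$ is $B$-centered, then
\begin{equation}\label{eq:var}
\Big\|\lambda\sum_{i\in\Lambda}\eta_i\Big\|_2^2\le Cb\,(1+\E\eta_0^2),
\end{equation}
and $N^{-1}\sum_{i\in\Lambda}|\eta_i|$ is bounded in $L^m$ for every integer $m\ge2$.
\end{Lem}

\begin{proof}
Take $S$ disjoint from $B$ in Lemma~\ref{lem:smooth}. Enlarge $L$ so that the blocks $i_s-(B\cup S)$ are disjoint for $L$-separated sites.

Let $|i|\ge L$, and let $e$ and $e'$ be the vectors of innovations on $-B$ and $i-B$. Removing their contributions from $(X_0,X_i)$ leaves a vector independent of $(e,e')$. By Lemma~\ref{lem:smooth}(i), its density $\fp$ has uniformly bounded derivatives of orders $0,1,2$. We have
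\[
\E\eta_0\eta_i=\E\iint\Psi(e,y)\Psi(e',y')\,\fp(y-\theta,y'-\theta')\dd y\dd y',
\]
where $\theta=\sum_{k\in B}a_{k-i}\eps_{i-k}$ depends only on $e'$, and $\theta'=\sum_{k\in B}a_{k+i}\eps_{-k}$ depends only on $e$. By the centering, this expression vanishes if $\theta$, $\theta'$ or both are replaced by independent copies $\bar\theta,\bar\theta'$. We may therefore replace $\fp$ by the corresponding mixed difference, and obtain
\[
|\E\eta_0\eta_i|\le C\,\E\min(1,|\theta-\bar\theta|)\;\E\min(1,|\theta'-\bar\theta'|)\le C\sum_{k,k'\in B}\alpha_{k-i}\alpha_{k'+i}.
\]
The right side is summable in $i$ by the Cauchy--Schwarz inequality. For $|i|<L$ we use $|\E\eta_0\eta_i|\le\E\eta_0^2$. This proves~\eqref{eq:var}.

For an $L$-separated tuple of length $r\le m$, conditioning on the blocks $i_s-B$ and using Lemma~\ref{lem:smooth}(i) gives $\E|\eta_{i_1}\cdots\eta_{i_r}|\le C$. Split $\Lambda$ into $L^d$ residue classes modulo $L$. On each class, the $m$-th moment of $\sum|\eta_i|$ is at most $C\sum_{r=1}^mN^rb^{r-m}\le CN^m$. Minkowski's inequality completes the proof.
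\end{proof}

Put $\kappa(y)=b^{-1}K((x-y)/b)$. Then $g(y)=\E\kappa(y+\sum_{k\in A}a_k\eps_{-k})$, and
\begin{equation}\label{eq:M}
M_n:=T_n-R_n=\lambda\sum_{i\in\Lambda}\big(\kappa(X_i)-g(\wt X_i)\big).
\end{equation}
The summands form an $A$-centered array, so $\|M_n\|_2\le C$ by~\eqref{eq:var}. For two choices of $A$, the summands differ by a uniformly bounded centered array. By~\eqref{eq:var} again, the two versions of $R_n$ differ by $O(b^{1/2})$ in $L^2$. \emph{We may thus assume that $g$ has any prescribed number of derivatives, bounded uniformly in $n$.}

The next lemma is proved in Section~\ref{sec:proofs}.

\begin{Lem}\label{lem:Q}
We have
\begin{equation}\label{eq:ES}
\E R_n^2\le C\lambda^2\sum_{l\in\Zd}\Big(\sum_{i\in\Lambda}\alpha_{i-l}\Big)^2 .
\end{equation}
Moreover, for each fixed $L\ge1$,
\begin{equation}\label{eq:Q}
\lambda^2\sum_{i,j\in\Lambda,\ |i-j|<L}\kappa(X_i)\kappa(X_j)\to\sigma_x^2\quad\text{in }L^1 .
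\end{equation}
\end{Lem}

\section{Asymptotic normality by the method of moments}\label{sec:CLT}

Fix an even integer $m$, a real sequence $y_n$ and a nonnegative function $h\in C_c^\infty(\R)$. We compute moments of order less than $m$ of an approximation to $M_n$, weighted by an approximation to $h(R_n-y_n)$.

Choose distinct $u,v\in\Zd$ with $a_ua_v\ne0$. Choose $S$, $\nu$ and $L$ as in Lemma~\ref{lem:smooth}, with $u,v\notin S$, and put $B=S\cup\{u,v\}$. Enlarge $L$ so that the blocks $i_s-B$ are disjoint for $L$-separated sites. Take $A$ so that $g$ has $\nu+3m+1$ continuous derivatives, bounded uniformly in $n$. Finally, let $\chi$ be smooth with $\ind_{[-1,1]}\le\chi\le\ind_{[-2,2]}$.

We begin with the approximation of $M_n$. Let $H\ge1$ satisfy $\PP(|\eps_0|\le H)\ge1/2$. Let $\E_l^H$ denote integration of the variable $\eps_l$ against its law conditioned on $[-H,H]$. Define
\[
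D_lf=\ind_{\{|\eps_l|\le H\}}(f-\E_l^Hf),\qquad \kappa^H(y)=\kappa(y)\ind_{\{|y-x|\le Hb\}},
\]
and
\[
\eta_i=\prod_{k\in S}\chi(\eps_{i-k}/H)\cdot D_{i-u}D_{i-v}\,\kappa^H(X_i).
\]
This array is $B$-centered, with constants that do not depend on $H$. We claim that
\begin{equation}\label{eq:approx}
\lim_{H\to\infty}\limsup_{n\to\infty}\ b\,\E\big(\eta_0-\kappa(X_0)\big)^2=0 .
\end{equation}
Expand $D_{-u}D_{-v}$ into four terms. The law of $\eps_0$ has no atoms, so for fixed $H$ the three terms containing an integration are uniformly $o(1/b)$. Their $L^1$ norms are bounded, so their second moments are $o(1/b)$. For the remaining term, note that $X_0$ has a bounded conditional density given the innovations on $-B$. The truncations therefore contribute at most $C\PP(|\eps_0|>H)+C\int_{|s|>H}K^2$ to~\eqref{eq:approx}. This proves the claim.

We turn to the weight. Regard $R$ as a function of the innovations, and write $\partial_l=\partial/\partial\eps_l$. Put
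\[
\Lambda'=(\Lambda-u)\cup(\Lambda-v),\qquad G=\lambda\sum_{l\in\Lambda'}(\partial_lR)^2 .
\]
Below, $F$ stands for either of the two weights
\begin{equation}\label{eq:F}
F=1\qquad\text{or}\qquad F=h(R-y_n)\chi(G).
\end{equation}
The next lemma shows that the second weight differs from $h(R-y_n)$ with probability tending to zero.

\begin{Lem}\label{lem:G}
For each fixed $c>0$, $\E[G;|R-y_n|\le c]=O(b)$.
\end{Lem}

For $I\subset\{1,\dots,m\}$ and $\mathbf i=(i_s)_{s\in I}\in\Lambda^I$, define
\[
F_I^*(\mathbf i)=\sup\Big|\partial_{l_1}\cdots\partial_{l_t}\prod_{s\in I}(\partial_{i_s-u}\partial_{i_s-v})\,F(\eps^*)\Big| .
\]
The supremum is over $0\le t\le\nu+m$, over all sites $l_1,\dots,l_t$, and over all configurations $\eps^*$ that differ from $\eps$ in finitely many coordinates and satisfy $\sum_l|\eps_l^*-\eps_l|\le4Hm|B|$.

\begin{Lem}\label{lem:F}
Fix $H$. Then $F^*_\emptyset\le C$, and for $I\ne\emptyset$,
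\[
\lambda^{|I|}\sum_{\mathbf i\in\Lambda^I}\E F_I^*(\mathbf i)\to0 .
\]
\end{Lem}

Both lemmas are proved in Section~\ref{sec:proofs}. The main step concerns the sums
\[
U_r=\lambda^r\sum_{\substack{(i_1,\dots,i_r)\in\Lambda^r\\ L\text{-separated}}}\eta_{i_1}\cdots\eta_{i_r}.
\]

\begin{Prop}\label{prop:U}
For fixed $H$, for $1\le r\le m$ and for both weights in~\eqref{eq:F}, $\E(U_rF)\to0$.
\end{Prop}

\begin{proof}
Fix an $L$-separated tuple and condition on the innovations outside $\bigcup_s(i_s-B)$. The remaining variables are the vector $z$ of Lemma~\ref{lem:smooth} and $e=(e_s,e_s')_{s\le r}$, where $e_s=\eps_{i_s-u}$ and $e_s'=\eps_{i_s-v}$. We have
\[
X_{i_s}=a_ue_s+a_ve_s'+\theta_s(e)+W_s,
\]
where $\theta_s$ is affine and does not depend on $e_s,e_s'$. The derivatives of the vector $\theta$ with respect to $e_s$ and $e_s'$ are bounded by
\[
\beta_s=\sum_{s'\ne s}\bar a(i_{s'}-i_s),\qquad \bar a(k)=|a_{k+u}|+|a_{k+v}| .
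\]
Moreover,
\[
D_{i_s-u}D_{i_s-v}\kappa^H(X_{i_s})=\Psi\big(e_s,e_s',\theta_s(e)+W_s\big).
\]
Here $\Psi$ has mean zero in each of its first two arguments separately, and it vanishes unless both lie in $[-H,H]$. Its $L^1$ norm in the third argument is at most $4\int|K|$.

For fixed $e$, let $\fp(e,\cdot)$ be the density given by Lemma~\ref{lem:smooth}(ii) for $\Gamma(z)=F(e,z)\prod_{l\in J}\chi(z_l/H)$. By the Fourier formula in that lemma, derivatives of $\fp$ in $e$ are obtained by differentiating $\Gamma$. The conditional expectation of $F\eta_{i_1}\cdots\eta_{i_r}$ equals
\[
\E_e\int_{\R^r}\prod_{s=1}^r\Psi(e_s,e_s',y_s)\;\fp\big(e,y-\theta(e)\big)\dd y .
\]
By the centering of $\Psi$, we may replace $e\mapsto\fp(e,y-\theta(e))$ by its mixed difference between $0$ and $e$ in all $2r$ coordinates. This difference is at most $H^{2r}$ times the supremum over $[-H,H]^{2r}$ of the corresponding mixed derivative.

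Expand that derivative by the chain rule. In a given term, let $I$ be the set of $s$ for which the differentiations in $e_s$ and $e_s'$ both fall on the first argument of $\fp$. Each $s\notin I$ produces a factor at most $C\beta_s$ and at most one further derivative of $F$. Lemma~\ref{lem:smooth}(ii) then bounds the term by $C_H\prod_{s\notin I}\beta_s$ times a supremum, over $(e,z)\in[-2H,2H]^{r|B|}$, of derivatives of the type appearing in $F_I^*$.

This supremum depends only on the conditioning variables. It is at most $F_I^*$ on the event that the actual value of $(e,z)$ lies in the same cube. That event is independent of the conditioning variables and has probability at least $2^{-m|B|}$. Therefore
\begin{equation}\label{eq:key}
|\E(F\eta_{i_1}\cdots\eta_{i_r})|\le C_H\sum_{I\subset\{1,\dots,r\}}\E F_I^*\big((i_s)_{s\in I}\big)\prod_{s\notin I}\beta_s .
\end{equation}

We multiply the right side by $\lambda^r$ and sum it over all of $\Lambda^r$. When $\prod\beta_s$ is expanded, each $s\notin I$ selects a parent $s'\ne s$. The resulting graph consists of trees attached to the vertices of $I$ or to cycles of length at least two. Since $\bar a$ is square summable,
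\[
\sup_j\lambda\sum_{i\in\Lambda}\bar a(j-i)\le Cb^{1/2}\qquad\text{and}\qquad \sup_{j,j'}\sum_i\bar a(j-i)\bar a(i-j')\le C .
\]
By the first bound, we can remove the vertices that lie neither in $I$ nor on a cycle, leaves first, at a cost of $Cb^{1/2}$ each. On a cycle of length $t$, we sum over one vertex by the second bound and then along the remaining path. The cycle contributes at most $C\lambda^tN^{(t-2)/2}N=Cb^{t/2}$. Hence
\[
|\E(U_rF)|\le C_H\sum_{I\subset\{1,\dots,r\}}b^{(r-|I|)/2}\,\lambda^{|I|}\sum_{\mathbf i\in\Lambda^I}\E F_I^*(\mathbf i),
\]
which tends to zero by Lemma~\ref{lem:F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H=H_n\to\infty$ so slowly that the conclusions of Proposition~\ref{prop:U} remain true and $b\,\E(\eta_0-\kappa(X_0))^2\to0$. This is possible by~\eqref{eq:approx}. Put
\[
M'=\lambda\sum_{i\in\Lambda}\eta_i,\qquad Q=\lambda^2\sum_{i,j\in\Lambda,\ |i-j|<L}\eta_i\eta_j,\qquad \Xi=\frac1N\sum_{i\in\Lambda}|\eta_i| .
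\]
By~\eqref{eq:M} and~\eqref{eq:var}, $\|M'-M_n\|_2\to0$. By~\eqref{eq:Q} and the Cauchy--Schwarz inequality, $Q\to\sigma_x^2$ in $L^1$. By Lemma~\ref{lem:array}, all moments of $\Xi$ are bounded.

The indicator that a tuple is $L$-separated is $\prod_{s<s'}(1-\ind_{\{|i_s-i_{s'}|<L\}})$. Expanding the product writes $U_r$ as a signed sum over graphs on $\{1,\dots,r\}$, and each term factorizes over connected components. An isolated vertex gives $M'$, and an isolated edge gives $-Q$. A component with $t\ge2$ vertices has absolute value at most
\[
C\lambda^tb^{1-t}\sum_{i\in\Lambda}|\eta_i|=C(Nb)^{1-t/2}\,\Xi .
\]
The graphs with no component larger than an edge add up to $\mathcal H_r(M',Q)$, where
\[
\mathcal H_r(y,w)=\sum_{0\le t\le r/2}\frac{r!}{2^t\,t!\,(r-2t)!}(-w)^ty^{r-2t}
\]
is the Hermite polynomial with variance parameter $w$. Thus $|Q|\le C\Xi$ and
\begin{equation}\label{eq:Hermite}
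|U_r-\mathcal H_r(M',Q)|\le C(Nb)^{-1/2}\big(1+|M'|+\Xi^{1/2}\big)^{r-1}.
\end{equation}
Since $m$ is even, Young's inequality gives $(M')^m\le2U_m+C(1+\Xi)^{m/2}$. As $\E U_m\to0$, the sequence $M'$ is bounded in $L^m$. So for $1\le r<m$ the variables $F\mathcal H_r(M',Q)$ are uniformly integrable, and their means tend to zero by~\eqref{eq:Hermite}.

Let $(M,\zeta)$ be any subsequential limit in law of $(M_n,h(R_n-y_n))$. This limit does not depend on $A$, and hence not on $m$. By Lemma~\ref{lem:G} and the preceding paragraph,
\[
\E\mathcal H_r(M,\sigma_x^2)=\E\big[\zeta\,\mathcal H_r(M,\sigma_x^2)\big]=0
\]
for $1\le r<m$. As $m$ is arbitrary, this holds for all $r\ge1$. Normal laws are determined by their moments. Therefore $M$ has law $\calN(0,\sigma_x^2)$, and the measure $\E[\zeta;M\in\cdot\,]$ equals $\E\zeta$ times that law. In particular $M_n\Rightarrow\calN(0,\sigma_x^2)$.

Now let $p(x)>0$. Pass to a subsequence along which $(M_n,R_n-y_n)$ converges in law on $\R\times[-\infty,\infty]$, say to $(M,Y)$. Since $h$ is arbitrary, the restriction of this law to $\R^2$ is the product of $\calN(0,\sigma_x^2)$ and the restriction to $\R$ of the law of $Y$. In particular $\PP(M+Y=0)=0$. Both $\PP(T_n\le y_n)$ and $\PP(\sigma_xZ+R_n\le y_n)$ therefore converge to
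\[
\PP(Y=-\infty)+\E\big[\Phi(-Y/\sigma_x);Y\in\R\big],
\]
where $\Phi$ is the standard normal distribution function. The sequence $y_n$ was arbitrary, so~\eqref{eq:conv} follows.

The last assertions follow from~\eqref{eq:conv} and L\'evy's continuity theorem, because the normal characteristic function has no zeros. If $p(x)=0$, they follow from $M_n\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:short}]
The first assertion follows from Theorem~\ref{thm:main} and~\eqref{eq:ES}. The expression in~\eqref{eq:alpha} is at most $b(\sum_k\alpha_k)^2$, and $\alpha_k\le C|a_k|^{\gamma/2}$ when $\E|\eps_0|^\gamma<\infty$ with $0<\gamma\le2$.
\end{proof}

\section{Proofs}\label{sec:proofs}

For a square integrable function $f$ of the innovations, let $\nabla_lf$ be $f$ minus its value when $\eps_l$ is replaced by $\eps_l'$. We use the orthogonal Hoeffding decomposition $f=\sum_Jf_J$ over finite sets $J\subset\Zd$; see Efron and Stein~\cite{ES}. It satisfies $\|\nabla_lf\|_2^2=2\sum_{J\ni l}\|f_J\|_2^2$ and, for $l\neq l'$, $\|\nabla_l\nabla_{l'}f\|_2^2=4\sum_{J\ni l,l'}\|f_J\|_2^2$. Consequently,
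\begin{equation}\label{eq:Hoeffding}
|\mathrm{Cov}(f,\bar f)|\le\sum_l\|\nabla_lf\|_2\|\nabla_l\bar f\|_2,\qquad
\sum_{|J|\ge2}\|f_J\|_2^2\le\sum_{l\ne l'}\|\nabla_l\nabla_{l'}f\|_2^2
\end{equation}
for any two such functions $f,\bar f$.

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
The right side of~\eqref{eq:ES} is at least a constant times $b$, so we may assume that $g$ is bounded and Lipschitz, uniformly in $n$. Then $\|\nabla_lR\|_2\le C\lambda\sum_{i\in\Lambda}\alpha_{i-l}$, and~\eqref{eq:Hoeffding} gives~\eqref{eq:ES}.

Since $\sum_l\alpha_{i-l}\alpha_{j-l}\to0$ as $|i-j|\to\infty$, it follows that $\E R_n^2=o(Nb)$. Together with $\|M_n\|_2\le C$, this gives $\mathrm{Var}f_n(x)\to0$. The normalization $\int K=1$ has not been used here, so the same holds for the kernel $K^2$. Thus the diagonal part $\lambda^2\sum_i\kappa(X_i)^2$ of~\eqref{eq:Q} has vanishing variance. Its mean $\int K^2(s)p(x-bs)\dd s$ tends to $\sigma_x^2$.

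It remains to show that $b\,\E|\kappa(X_0)\kappa(X_j)|\to0$ for fixed $j\ne0$. We have $b\,\E[\kappa(X_0)^2;|X_0-x|>Hb]\le C\int_{|s|>H}K^2$. By the Cauchy--Schwarz inequality, it therefore suffices to prove that, for fixed $H$,
\begin{equation}\label{eq:ball}
\PP(|X_0-x|\le Hb,\ |X_j-x|\le Hb)=o(b).
\end{equation}
Let $\varphi$ be the characteristic function of $(X_0,X_j)$. Esseen's concentration inequality bounds this probability by $C_Hb^2\int_{|t|\le1/b}|\varphi(t)|\dd t$.

The function $\varphi$ is the product of the factors $\E\exp(\ii(t\cdot\mathbf a_k)\eps_0)$, where $\mathbf a_k=(a_k,a_{k+j})$. The vectors $\mathbf a_k$ span $\R^2$. Otherwise $a_{k+j}=ca_k$ for all $k$ and some $c\neq0$, which is impossible for a nonzero family vanishing at infinity. So two of the factors have product at most $C(1+|t|)^{-\delta}$ in modulus. Choose a set $S'$ of more than $1/\delta$ further indices with $\mathbf a_k\ne0$. Then
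\[
|\varphi(t)|\le C(1+|t|)^{-\delta}\sum_{k\in S'}(1+|t\cdot\mathbf a_k|)^{-|S'|\delta}.
\]
Integrate each term first in the direction of $\mathbf a_k$. This gives
\[
\int_{|t|\le1/b}|\varphi(t)|\dd t\le C\int_0^{2/b}(1+s)^{-\delta}\dd s=o(1/b),
\]
and~\eqref{eq:ball} follows.
\end{proof}

In the next two proofs we write $\wt a_k=a_k\ind_{\{k\notin A\}}$, so that
\begin{equation}\label{eq:dR}
\partial_lR=\lambda\sum_{j\in\Lambda}\wt a_{j-l}\,g'(\wt X_j),\qquad |\partial_lR|\le Cb^{1/2},\qquad|\partial_l\partial_{l'}R|\le C\lambda .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Fix $H_0$ with $\pi_0=\PP(|\eps_0|\le H_0)>0$. Let $\mu=\E(\eps_0\mid|\eps_0|\le H_0)$ and $\psi(y)=(y-\mu)\ind_{\{|y|\le H_0\}}$. Then $\E\psi(\eps_0)=0$. The function $\omega(s)=\E[\psi(\eps_0);\eps_0>s]$ is nonnegative, vanishes outside $[-H_0,H_0]$, and has integral $\E\psi(\eps_0)^2>0$. By Fubini's theorem,
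\begin{equation}\label{eq:ibp}
\E[\psi(\eps_0)f(\eps_0)]=\int f'(s)\omega(s)\dd s,\qquad f\in C^1(\R).
\end{equation}

Apply this in the variable $\eps_l$ to $f=\partial_lR\cdot\arctan(R-y_n)$. By~\eqref{eq:dR},
\[
\partial_lf=\frac{(\partial_lR)^2}{1+(R-y_n)^2}+O(\lambda).
\]
Moving $\eps_l$ within $[-H_0,H_0]$ changes $R$ by $O(1)$ and $(\partial_lR)^2$ by $O(\lambda)$. Hence, for every $s\in[-H_0,H_0]$,
\[
(\partial_lR)^2\,\ind_{\{|\eps_l|\le H_0,\ |R-y_n|\le c\}}\le C\,\partial_lf\big|_{\eps_l=s}+C'\lambda .
\]
Integrate against $\omega$, take expectations and sum over $l\in\Lambda'$. With $G^\circ=\lambda\sum_{l\in\Lambda'}(\partial_lR)^2\ind_{\{|\eps_l|\le H_0\}}$, identity~\eqref{eq:ibp} gives
\begin{align*}
\E[G^\circ;|R-y_n|\le c]&\le C\lambda\,\E\Big|\sum_{l\in\Lambda'}\psi(\eps_l)\partial_lR\Big|+Cb\\
&\le C\lambda^2\sum_{j\in\Lambda}\Big\|\sum_{l\in\Lambda'}\wt a_{j-l}\psi(\eps_l)\Big\|_2+Cb\le Cb .
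\end{align*}
Finally, expanding the squares and using the boundedness of $g'$,
\begin{align*}
\E|G^\circ-\pi_0G|&\le C\lambda^3\sum_{j,j'\in\Lambda}\Big\|\sum_{l\in\Lambda'}\wt a_{j-l}\wt a_{j'-l}\big(\ind_{\{|\eps_l|\le H_0\}}-\pi_0\big)\Big\|_2\\
&\le C\lambda^3N\Big(\sum_{j,j'\in\Lambda}\sum_la_{j-l}^2a_{j'-l}^2\Big)^{1/2}\le C\lambda^3N^{3/2}=Cb^{3/2}.
\end{align*}
The two estimates prove the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
The case $F=1$ is trivial, so let $F=h(R-y_n)\chi(G)$. By~\eqref{eq:dR}, $G=\lambda^3\sum_{j,j'\in\Lambda}c_{jj'}g'(\wt X_j)g'(\wt X_{j'})$ with constants $|c_{jj'}|\le\sum a_k^2$. Since $\lambda^3\le\lambda/N$, we have at every configuration, for $1\le t\le\nu+3m$,
\begin{equation}\label{eq:high}
|\partial_{l_1}\cdots\partial_{l_t}R|+|\partial_{l_1}\cdots\partial_{l_t}G|\le \frac{C\lambda}N\sum_{j,j'\in\Lambda}\prod_{\tau=1}^t\big(|a_{j-l_\tau}|+|a_{j'-l_\tau}|\big).
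\end{equation}
The right side is at most $Cb^{1/2}$ if $t=1$, and at most $C\lambda$ if $t\ge2$. In particular $F_\emptyset^*\le C$. From~\eqref{eq:dR} we also get
\begin{equation}\label{eq:dG}
|\partial_lG|\le C\lambda^2\sum_{l'\in\Lambda'}|\partial_{l'}R|\le C(\lambda bG)^{1/2}.
\end{equation}

Let $I\ne\emptyset$. The derivatives of $F$ vanish at $\eps^*$ unless $|R(\eps^*)-y_n|\le C$ and $G(\eps^*)\le2$, so we consider only such $\eps^*$. By~\eqref{eq:dR},
\[
|R(\eps^*)-R(\eps)|\le C_H,\qquad|\partial_lR(\eps^*)-\partial_lR(\eps)|\le C_H\lambda .
\]
Hence $F_I^*$ vanishes outside an event $\Omega_H=\{|R-y_n|\le C_H,\ G\le C_H\}$.

By the chain rule, the derivative in the definition of $F_I^*$ is a sum of boundedly many terms. Each term is a bounded factor times a product over the blocks of a partition of the differentiations, with every block applied to $R$ or to $G$. Call the $2|I|$ differentiations $\partial_{i_s-u},\partial_{i_s-v}$, $s\in I$, \emph{principal}. We distribute the factor $\lambda^{|I|}$ by giving $\lambda^{1/2}$ to each of them, and distinguish three kinds of blocks.
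\begin{itemize}
\item A block with no principal differentiation is bounded by $C$.
\item A block with exactly one, say $\partial_l$, is bounded by $C_H(|\partial_lR(\eps)|+\lambda^{1/2})$. This follows from the preceding display, \eqref{eq:high} and~\eqref{eq:dG}. After multiplication by $\lambda^{1/2}$, this function of $l$ has norm at most $C_H(G+b)^{1/2}$ in $\ell^2(\Lambda')$.
\item A block with $t\ge2$ principal differentiations is bounded by the right side of~\eqref{eq:high}, with only the principal sites retained. After multiplication by $\lambda^{t/2}$, this is a nonnegative linear combination of products of $t$ functions, one for each principal site, with bounded $\ell^2$ norms. The total weight of the combination is at most $C\lambda^{1+t/2}N\le Cb$.
\end{itemize}
These bounds depend neither on $\eps^*$ nor on the nonprincipal sites. So $\lambda^{|I|}F_I^*$ is at most a constant times the sum of their products over all partitions of the principal differentiations.

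In each product, every variable $i_s$ occurs in exactly two one-site functions. We apply the Cauchy--Schwarz inequality to the sum over each $i_s$. At least one block is of the second or third kind, and $G\le C_H$ on $\Omega_H$. Therefore
\[
\lambda^{|I|}\sum_{\mathbf i\in\Lambda^I}F_I^*(\mathbf i)\le C_H(G+b)^{1/2}\ind_{\Omega_H}.
\]
By Lemma~\ref{lem:G}, the right side has expectation $O(b^{1/2})$.
\end{proof}

We now prepare the proofs of Theorems~\ref{thm:cov} and~\ref{thm:pos}. Take $A$ so that $p_A$ has three bounded derivatives. For $r=1,2$,
\[
c_r:=\E g^{(r)}(\wt X_0)=(-1)^r\int K(s)p^{(r)}(x-bs)\dd s\to(-1)^rp^{(r)}(x).
\]
The covariance functions of $X$ and $\wt X$ differ by a square summable function, and $\|\sum_{i\in\Lambda}(X_i-\wt X_i)\|_2\le CN^{1/2}$. So replacing $X$ by $\wt X$ changes $V_{n,1}^{1/2}$ and $V_{n,2}^{1/2}$ by $O(b^{1/2})$, which does not affect the statements. \emph{From here on, $X$, $a$, $\rho$ and $V_{n,r}$ refer to the field $\wt X$}, while $p$ keeps its meaning.

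Let $\{\eps_i''\}$ be a third independent copy of the innovations. Put $\xi_l=\eps_l-\eps_l'$ and $w_l=|\eps_l|+|\eps_l'|+|\eps_l''|$. Let $X^l$ and $X^{ll'}$ denote the field with the innovations at the indicated sites taken from the third copy. Taylor's formula gives, for $l\ne l'$ and with sums over $j\in\Lambda$,
\begin{align}
\nabla_lR&=\lambda\xi_l\sum_ja_{j-l}\,g'(X_j^l)+O\Big(\lambda w_l\sum_j|a_{j-l}|\min(1,|a_{j-l}|w_l)\Big),\label{eq:T1}\\
\nabla_l\nabla_{l'}R&=\lambda\xi_l\xi_{l'}\sum_ja_{j-l}a_{j-l'}\,g''(X_j^{ll'})\notag\\
&\qquad+O\Big(\lambda w_lw_{l'}\sum_j|a_{j-l}a_{j-l'}|\big(|a_{j-l}|w_l+|a_{j-l'}|w_{l'}\big)\Big).\label{eq:T2}
\end{align}
In each leading term, the modified field has the law of $X$ and is independent of the factors $\xi$. Define
\[
Y_1=\lambda\sum_{j\in\Lambda}X_j,\qquad Y_2=\frac\lambda2\sum_{l\ne l'}\Big(\sum_{j\in\Lambda}a_{j-l}a_{j-l'}\Big)\eps_l\eps_{l'} .
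\]
Then $\E Y_1^2=V_{n,1}$ and $\E Y_2^2=V_{n,2}/2+O(b)$.

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
Since $\E w_0^4<\infty$, the squared $L^2$ norms of the error terms in~\eqref{eq:T1} and~\eqref{eq:T2} add up, over all $l$ and $l'$, to at most
\[
C\lambda^2\sum_{j,j'\in\Lambda}\sum_la_{j-l}^2a_{j'-l}^2\le Cb .
\]
Let $R^{(r)}=\sum_{|J|=r}R_J$ be the Hoeffding component of degree $r$. We have $R_{\{l\}}=\E(\nabla_lR\mid\eps_l)$ and $R_{\{l,l'\}}=\E(\nabla_l\nabla_{l'}R\mid\eps_l,\eps_{l'})$. Hence
\begin{equation}\label{eq:proj}
\|R^{(r)}-c_rY_r\|_2^2\le Cb,\qquad r=1,2 .
\end{equation}
The squared norms of the leading terms in~\eqref{eq:T2} add up to at most
\[
4\lambda^2\sum_{j,j'\in\Lambda}\rho(j-j')^2\,\E[g''(X_j)g''(X_{j'})]\le CV_{n,2}.
\]
With~\eqref{eq:Hoeffding} and~\eqref{eq:proj}, this gives $\E R^2\le C(V_{n,1}+V_{n,2}+b)$. So (c) implies (a), by Theorem~\ref{thm:main}.

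If $p'p''$ vanished identically, then $(p')^2$ would be constant, which is impossible for a smooth density. So (a) implies (b).

Assume (b). Then $R\to0$ in probability by Theorem~\ref{thm:main}, and $c_1,c_2$ have nonzero limits. Suppose that $s_n=(V_{n,1}+V_{n,2})^{1/2}$ is bounded away from zero along a subsequence, and put $Y=(c_1Y_1+c_2Y_2)/s_n$. By orthogonality and~\eqref{eq:proj},
\[
\E(RY)/s_n=\E Y^2+o(1),
\]
which is bounded away from zero along the subsequence. On the other hand, $R/s_n$ is bounded in $L^2$ and tends to zero in probability, hence in $L^{4/3}$. Linear forms and off-diagonal quadratic forms in centered i.i.d.\ variables with four moments have comparable $L^4$ and $L^2$ norms, so $Y$ is bounded in $L^4$. H\"older's inequality gives $\E(RY)/s_n\to0$, a contradiction. Thus (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Put $a_k^*=a_k\|w_0\min(1,a_kw_0)\|_2$. By~\eqref{eq:Hoeffding} and~\eqref{eq:T1},
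\begin{align*}
\|R-c_1Y_1\|_2^2&\le C\lambda^2\sum_{j,j'\in\Lambda}\rho(j-j')\,\mathrm{Cov}\big(g'(X_j),g'(X_{j'})\big)\\
&\qquad+C\lambda^2\sum_l\Big(\sum_{j\in\Lambda}a^*_{j-l}\Big)^2 .
\end{align*}
As the coefficients are nonnegative, \eqref{eq:Hoeffding} bounds the covariance by $C\rho(j-j')$. Fix $\tau\in(0,1)$. Outside a finite set of indices $k$ we have $\rho(k)\le\tau$ and, by dominated convergence, $a_k^*\le\tau a_k$. The right side is therefore at most $C\tau V_{n,1}+C_\tau b$. Since $\tau$ is arbitrary,
\begin{equation}\label{eq:lin}
\|R+p'(x)Y_1\|_2^2=o(1+V_{n,1}).
\end{equation}

If $V_{n,1}\to0$, then $R\to0$ in $L^2$, and~\eqref{eq:AN} holds at every $x$. Next consider a subsequence along which $V_{n,1}$ has a limit in $(0,\infty]$. The coefficients of the linear form $Y_1=\sum_l(\lambda\sum_{j\in\Lambda}a_{j-l})\eps_l$ are uniformly $O(b^{1/2})$. So Lindeberg's theorem gives $Y_1/V_{n,1}^{1/2}\Rightarrow\calN(0,1)$.

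If $p'(x)\ne0$, then $p(x)>0$ and~\eqref{eq:conv} applies. The distance in~\eqref{eq:conv} is unchanged when both variables are divided by $(\sigma_x^2+p'(x)^2V_{n,1})^{1/2}$. Together with~\eqref{eq:lin}, this proves the stated convergence along every subsequence on which $V_{n,1}$ has a limit in $[0,\infty]$, and hence along the whole sequence. Finally, at any point with $p'(x)\neq0$, this convergence is compatible with~\eqref{eq:AN} only if $V_{n,1}\to0$.
\end{proof}

\end{document}
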